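\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\I}{\mathrm{i}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Sv}{\mathbf{S}}

\begin{document}

\title{Absence of Longitudinal Magnetic Order of Imbalanced Lattice Fermions at Half Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean-field theory predicts that any imbalance between two pseudospin species turns the N\'eel vector of a lattice Fermi gas into the plane perpendicular to the quantization axis. We prove this for the full Hubbard model on the homogeneous, half-filled hypercubic lattice. For every repulsion $U>0$, every nonzero difference of the chemical potentials, every dimension and every temperature, including zero, the connected longitudinal spin correlation function tends to zero at large distances. Longitudinal long-range order is thus absent at all wave vectors, whether or not transverse order is present. Equivalently, the doped attractive Hubbard model has neither charge-density-wave nor supersolid long-range order.
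\end{abstract}

\maketitle

\section{Introduction}

Fermionic atoms in optical lattices now realize the antiferromagnetic regime of the Hubbard model, in two dimensions \cite{mazurenko} and in nearly homogeneous three-dimensional samples \cite{shao}. The populations of the two hyperfine states can be set independently, and their difference acts as a magnetic field along the $z$-axis. Since state-selective imaging measures $S^z$, it matters in which direction the N\'eel vector points.

Gottwald and van Dongen \cite{gvd} studied this question numerically in the saddle-point approximation, for a trapped gas on a square lattice. They concluded that an arbitrarily small imbalance makes the staggered order strictly transverse, as in the spin flop of a classical antiferromagnet. Further mean-field \cite{wunsch} and dynamical mean-field \cite{snoek} calculations also found canted order, and enhanced transverse correlations have been observed at short distances \cite{brown}. In the equivalent attractive model, the corresponding claim is that doping removes charge order. This has long been supported by Monte Carlo data \cite{scalettar}, and the Hartree-Fock theory has been analyzed rigorously \cite{bls}.

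The rigorous results for the full model that we know of do not decide the question. Spin reflection positivity \cite{lieb} bounds the charge and pairing susceptibilities of the repulsive model \cite{kubo}, but not its spin susceptibilities. Bounds of Mermin-Wagner type \cite{koma} exclude \emph{transverse} order at positive temperature in dimensions $d\le2$. In a field, however, longitudinal order breaks only a discrete symmetry. Two recent papers are closest to ours. Rayudu, Misawa, Zhao and Takahashi \cite{rmzt} proved a Lee-Yang theorem for fermions, which excludes phase transitions in a nonzero \emph{staggered} field. Mishra and Senthilkumar \cite{mishra} used real stability to compare the two transverse susceptibilities in arbitrary longitudinal fields, as part of a proof of N\'eel order in the \emph{balanced} model at strong coupling.

Here we prove the prediction of Ref.~\cite{gvd} for the homogeneous half-filled system, with no approximation and no staggered field, and we extend it to all wave vectors. We first set up the model and the tools. We then state and prove the theorem, and finally discuss what it implies for measurements.

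\section{Model and Method}

Let $n_i=n_{i\uparrow}+n_{i\downarrow}$ be the density and $\Sv_i$ the spin at site $i$, and let $\epsilon_i=\pm1$ be the sublattice sign. We write $E_{ij}=\sum_s c^\dagger_{is}c_{js}$ and
\[
X_i=2\epsilon_iS^x_i,\quad Y_i=2\epsilon_iS^y_i,\quad Z_i=2S^z_i,\quad Q_i=n_i-1,\quad D_i=Q_i^2 .
\]
At half filling, $\mu_\uparrow+\mu_\downarrow=U$, the grand-canonical Hubbard Hamiltonian is, up to a constant,
\begin{equation}\label{H}
H=-t\sum_{\langle ij\rangle}(E_{ij}+E_{ji})+\frac U2\sum_iD_i-\frac h2\sum_iZ_i ,\qquad h=\mu_\uparrow-\mu_\downarrow .
\end{equation}
We assume $t,U>0$. A nonzero $h$ lowers the spin symmetry from $SU(2)$ to the rotations about the $z$-axis.

A \emph{limit state} $\Omega$ is a weak-$*$ limit of Gibbs states of \eqref{H} on tori $(\mathbb Z/L\mathbb Z)^d$, along a sequence of even $L\to\infty$ with inverse temperatures $\beta_L\to\beta\in(0,\infty]$. We regard it as a state on the algebra of even quasi-local observables. It is a KMS state, or a ground state if $\beta=\infty$, and it is invariant under translations and under rotations about $z$. Throughout, $B$ is a cube of side $\ell$, and $A_B=|B|^{-1}\sum_{i\in B}A_i$.

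Our method is to compare the phases contained in $\Omega$ through their response to local defects in imaginary time.

\paragraph*{Insertions.}
Put $A(\tau)=\sum_m\tau^m\,\mathrm{ad}_H^m(A)/m!$. The standard commutator estimate \cite{br} gives a $\tau_0\in(0,\beta/2)$ such that, for every even single-site $A$, this series converges absolutely for $|\tau|\le\tau_0$, uniformly in the volume, with $\|A(\tau)\|\le2\|A\|$. A \emph{point} is a pair $p=(i,\tau)$ with $-\tau_0<\tau<\tau_0$, and $A_p=A_i(\tau)$. Products of such operators are always ordered in time, with later times to the left.

Let $\s$ be the real commutative algebra spanned by $1,Z,\I Q,D$. Its complex span contains $n_\uparrow$. Time-ordered products of elements of $\s$ are continuous in the times, since the factors commute at equal times. A \emph{gate} is an element $w=Ce^{bZ+\I\alpha Q-uD}$ with $C>0$, $b,\alpha\in\mathbb R$ and $u\ge0$. In particular,
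\begin{equation}\label{gate}
1+zZ+\I qQ-uD\ \text{ is a gate if }\ 1-z^2\ge(1-u)^2+q^2>0 .
\end{equation}
The gates in any neighborhood of $1$ span $\s$. An \emph{insertion} is a time-ordered product
\begin{equation}
O=\prod_p w_p\,\exp\Big(-\sum_i\int_{-\tau_0}^{\tau_0} u_i(\tau)D_i(\tau)\,d\tau\Big)
\end{equation}
with finitely many gates and finitely many nonzero step functions $u_i\ge-U/2$. It is \emph{plain} if all $u_i$ vanish. In an expression such as $OK_p$, the extra factor is included in the time ordering.

The size of $O$ is $|O|=\sum_p\|w_p-1\|+\sum_i\int|u_i|$, where the norms are those of the single-site gates. We call $O$ \emph{small} if $|O|<1/5$. Then $\|O-1\|\le e^{2|O|}-1<1/2$. The adjoint of an insertion is an insertion, with reflected times.

\begin{lemma}\label{gen}
Suppose a bounded linear functional vanishes on $1$ and on all products $Q_{p_1}\cdots Q_{p_m}$ with sites in $B$ and times in some open interval. Then it vanishes on all polynomials in the $\Sv_i\cdot\Sv_k$, $i,k\in B$. If the hypothesis holds for products of arbitrary elements of $\s$, the polynomials may also contain the $Z_i$, $i\in B$.
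\end{lemma}

\begin{proof}
For a fixed order of the factors, the functional is analytic in the times, so it vanishes identically. Differentiating at time zero shows that it vanishes on the algebra generated by $Q_i$ and $[H,Q_i]$, $i\in B$, together with the $Z_i$ in the second case. For neighbors in $B$, this algebra contains $[[H,Q_i],Q_j]=t(E_{ij}+E_{ji})$. A further commutator with $Q_i$ isolates $E_{ij}$. The relation $[E_{ij},E_{jk}]=E_{ik}$ then gives all $E_{ik}$ with $i\ne k$. Finally, $2\Sv_i\cdot\Sv_k=n_i-\frac12n_in_k-E_{ik}E_{ki}$ for $i\neq k$, and $\Sv_i^2=\frac34(1-D_i)$.
\end{proof}

\paragraph*{Positivity and the Lee-Yang property.}
Part (a) of the next lemma is the familiar absence of a sign problem \cite{hirsch}. Part (b) is a variant of the theorem of Ref.~\cite{rmzt}, whose proof uses the same indefinite quadratic form; see also Ref.~\cite{mishra}. Zero-free domains of this shape go back to Dunlop \cite{dunlop}, and the treatment of the interaction follows the idea of Lieb and Sokal \cite{liebsokal}. We include a proof of the version we need.

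\begin{lemma}\label{LY}
Let $O$ be an insertion.

(a) $\Omega(O)\ge0$.

(b) Fix finitely many sites $i_l$ and numbers $a_l>0$. Then $\Omega\big(O\prod_l e^{a_lX_{i_l}+b_lZ_{i_l}}\big)$, with the additional factors placed at time zero, is either zero-free or identically zero on the domain $|\mathrm{Im}\,b_l|<a_l$.
\end{lemma}

\begin{proof}
Both properties survive locally uniform limits, the second by Hurwitz's theorem. We may therefore work on a finite torus and use the Trotter formula. Since $2\tau_0<\beta$ and $u_i\ge-U/2$, it suffices to consider
\[
\mathrm{Tr}\prod_m\Big(\Gamma_m\prod_ie^{-u_{mi}D_i}\Big),\qquad u_{mi}\ge0 .
\]
Here each $\Gamma_m$ is close to the identity and is, up to a scalar, the exponential of a one-body operator with matrix $k_m$.

(a) Write $e^{-uD}=\frac12(e^{\I\alpha Q}+e^{-\I\alpha Q})$ with $\cos\alpha=e^{-u}$. The transformation $c_{i\downarrow}\to\epsilon_ic_{i\downarrow}^\dagger$ preserves the hopping and maps $e^{bZ+\I\alpha Q}$ to $e^{-b}e^{(b+\I\alpha)n_\uparrow+(b-\I\alpha)n_\downarrow}$. The trace becomes a positive combination of squared moduli of spinless traces.

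(b) Multiply each factor $e^{-u_{mi}D_i}$ by $\zeta_{mi}\,\zeta_{mi}^{X_i}$. The trace becomes a polynomial $P$ of degree two in each $\zeta_{mi}$. We show that $P\ne0$ when all $|\zeta_{mi}|>1$. The claim then follows as $\zeta_{mi}\to1$.

First let all $u_{mi}=0$, and let $J$ be the one-body matrix of $\sum_iX_i$. The matrix $Jk+k^\dagger J$ vanishes for the hopping, for real $z$-fields and for imaginary potentials. It is nonnegative for $aX_i+bZ_i$ when $\mathrm{Re}\,a\ge|\mathrm{Im}\,b|$, and it is positive definite for $\sum_i(\log\zeta_{mi})X_i$. Hence the product $M$ of all one-body exponentials satisfies $M^\dagger JM>J$. So $-1$ is not an eigenvalue of $M$, and $P\propto\det(1+M)\neq0$.

Now switch on the $u_{mi}$ one at a time. In the corresponding variable, $A_2\zeta^2+A_1\zeta+A_0$ is replaced by $A_2\zeta^2+\lambda A_1\zeta+A_0$, with $\lambda=e^{-u_{mi}}\in(0,1]$. At every stage, the top coefficient of $P$ is the product of the expectations of the $\Gamma_m$ in the vector with all $X_i=1$, which is nonzero. Thus $A_2=\lim_{\zeta\to\infty}P/\zeta^2$ is not identically zero, and by Hurwitz's theorem it is zero-free in the remaining variables. The old roots $r_1,r_2$ lie in the closed unit disk, and the ratio of the new polynomial to the old one is
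\[
\frac{1+\lambda}2+\frac{1-\lambda}2\,\frac{\zeta+r_1}{\zeta-r_1}\,\frac{\zeta+r_2}{\zeta-r_2}.
\]
For $|\zeta|>1$, each of the last two fractions has positive real part. Their product is not a negative number, so the ratio does not vanish.
\end{proof}

\paragraph*{Phases at infinity.}
Fix a sequence of sites $x_n\to\infty$. Let $(\pi,\xi)$ be the GNS representation of $\Omega$, and let $\theta_x$ denote translation by $x$. After passing to a subsequence, $\epsilon_{x_n}$ is constant and the weak limit $\mathcal E(A)=\lim_n\pi(\theta_{x_n}A)$ exists for every $A$. The map $\mathcal E$ is positive and unital, with values in the center of the representation. Each character of the center therefore defines a state $\sigma$, and $\xi$ defines a probability measure $\nu$ on these states. Its moments are
\begin{equation}\label{mom}
\int\prod_{l=1}^m\sigma(A_l)\,d\nu(\sigma)=\langle\xi,\mathcal E(A_1)\cdots\mathcal E(A_m)\xi\rangle
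=\lim_{n_1\to\infty}\cdots\lim_{n_m\to\infty}\Omega\Big(\prod_{l}\theta_{x_{n_l}}A_l\Big).
\end{equation}
Let $\K$ be the support of $\nu$, a compact metrizable set. By \eqref{mom}, $\nu$ and $\K$ are invariant under translations and under rotations about $z$. We need three further facts.

(K1) Every $\sigma\in\K$ is stationary and passive, that is, $\sigma(W^\dagger[H,W])\ge0$ for local unitaries $W$. Indeed, the KMS and ground-state conditions are preserved by translations, by weighting with positive central elements, and by weak-$*$ limits \cite{br}. They therefore hold for the $\nu$-average over any set of positive measure, and hence on $\K$. KMS states and ground states are stationary and passive \cite{pusz,br}.

(K2) Let $\mathbf M_B=2\Sv_B$, and let $v_B(\sigma)$ be the sum of the variances in $\sigma$ of $X_B$, $Y_B$ and the three components of $\mathbf M_B$. Then $\int v_B\,d\nu\to0$ as $\ell\to\infty$. To see this, let $A_B$ be one of the five operators. By the mean ergodic theorem, $\pi(A_B)\xi$ converges to a vector $\psi$ on which translation by $x$ acts as $1$ or as $\epsilon_x$. Hence $\mathcal E(A_B)\xi\to\pm\psi$, and the integrated variance $\|\pi(A_B)\xi\|^2-\|\mathcal E(A_B)\xi\|^2$ tends to zero.

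(K3) Lemma~\ref{LY} carries over to the moments \eqref{mom}. They are nonnegative if all $A_l$ are insertions. They have property (b) if some of the $A_l$ are instead products of factors $e^{aX_i+bZ_i}$. This holds because distant even operators commute asymptotically in norm, so the product in \eqref{mom} may be time ordered as a whole. If $\epsilon_{x_n}=-1$, a rotation by $\pi$ about $z$ restores the sign of the $X_i$.

Finally, we use the minimax principle in the following form. Let $\mathcal F$ be a family of continuous real functions on a compact space, such that every finite positive combination is nonnegative somewhere. Then there is a probability measure under which every $f\in\mathcal F$ has nonnegative mean. For finite families this is the separation theorem, and the general case follows by compactness.

\section{Results}

\begin{theorem}
Let $d\ge1$, $t>0$, $U>0$, $h\ne0$ and $\beta\in(0,\infty]$. Every limit state of \eqref{H} satisfies
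\begin{equation}\label{main}
\lim_{|x|\to\infty}\big[\Omega(S^z_0S^z_x)-\Omega(S^z_0)^2\big]=0 .
\end{equation}
\end{theorem}

We may take $h>0$. Put $z_i(\sigma)=\sigma(Z_i)$. It suffices to show that $z_0$ is constant on $\K$. In that case $\mathcal E(Z_0)=\Omega(Z_0)1$, so \eqref{main} holds along a subsequence of the arbitrary sequence $x_n$.

The idea is as follows. Given two phases with different profiles $z_i$, the Lee-Yang property produces a third state. This state has a larger transverse moment, and it gives each small insertion at least the geometric mean of the two original weights (Lemma~\ref{gain}). This inequality is very restrictive. Either the two phases have the same $SU(2)$-invariant spin correlations, or the third state has the spin correlations of their mixture (Lemma~\ref{rigid}). The field excludes the first alternative, and the gain in transverse moment excludes the second.

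\paragraph*{Stationarity and positivity.}
Let $F$ and $G$ be bounded real-linear functionals which are real on products of elements of $\s$ and satisfy
\begin{equation}\label{FG}
F(1)=G(1)=0,\qquad F(O)+G(O)^2\ge0\quad\text{for all small insertions }O .
\end{equation}
Let $\Sigma$ be the set of small plain insertions with $F(O)=G(O)=0$.

\begin{lemma}\label{stat}
If $O\in\Sigma$, then $F(OK_p)=0$ for every point $p$ and every $K\in\s$. If $G=0$, then $F$ vanishes on all insertions.
\end{lemma}

\begin{proof}
The function $F+G^2$ has a minimum at $O$. We may multiply $O$ by $e^{sZ_p}$, by $e^{\I sQ_p}$, or by $\exp(-s\int_\tau^{\tau'}D_i)$, with small $s$ of either sign. The last variation uses $U>0$. Differentiating at $s=0$ and letting $\tau'\to\tau$ proves the first claim.

If $G=0$, adding one gate at a time shows that all small plain insertions belong to $\Sigma$. By multilinearity, $F$ vanishes on all products of elements of $\s$. The Dyson series extends this to all insertions.
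\end{proof}

Insertions are not Hermitian, so the next statement needs a proof. The argument is in the spirit of Pringsheim's theorem on series with positive coefficients.

\begin{lemma}\label{pos}
$\sigma(O)\ge0$ for every $\sigma\in\K$ and every insertion $O$.
\end{lemma}

\begin{proof}
Take finitely many insertions $O_l$ and numbers $\lambda_l>0$, and put $f_l(\sigma)=\sigma(O_l)$. Since $\bar f_l=\sigma(O_l^\dagger)$, all mixed moments of the $f_l$ and $\bar f_l$ are nonnegative by (K3). Keeping only the terms with equal powers of $f_l$ and $\bar f_l$ gives
\[
\int e^{\kappa\sum_l\lambda_l(f_l+\bar f_l)}d\nu\ge\int\prod_lI_0(2\kappa\lambda_l|f_l|)\,d\nu ,
\]
where $I_0$ is the modified Bessel function. As $\kappa\to\infty$, this yields $\max_\K\sum_l\lambda_l\mathrm{Re}\,f_l\ge\max_\K\sum_l\lambda_l|f_l|$.

Now fix $\sigma\in\K$. By the minimax principle, there is a state $\omega$ with $\mathrm{Re}\,\omega(O)\ge|\sigma(O)|$ for all insertions $O$. Lemma~\ref{stat}, applied to $F=\mathrm{Re}(\omega-\sigma)$ and $G=0$, gives $\mathrm{Re}\,\sigma(O)=\mathrm{Re}\,\omega(O)\ge|\sigma(O)|$.
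\end{proof}

In particular, $\sigma(O)>1/2$ for small $O$, and $\sigma$ is real on all products of elements of $\s$.

\paragraph*{Gain in transverse moment.}
On $\mathbb R^B$ we use $\langle b,z\rangle=|B|^{-1}\sum_ib_iz_i$ and $\|z\|_1=|B|^{-1}\sum_i|z_i|$. We write $z(\sigma)=(z_i(\sigma))_{i\in B}$.

\begin{lemma}\label{gain}
Let $\rho$ be a probability measure on $\K$, and let $\bar z=\int z\,d\rho$. There is a probability measure $\rho'$ on $\{\sigma\in\K:z(\sigma)=\bar z\}$ such that
\begin{align}
\int\log\sigma(O)\,d\rho'&\ge\int\log\sigma(O)\,d\rho\quad\text{for all small }O,\label{dom}\\
\int\sigma(X_B)\,d\rho'&\ge\int\Big[\sigma(X_B)+\tfrac1{16}\|z(\sigma)-\bar z\|_1^2\Big]d\rho .\label{gainX}
\end{align}
\end{lemma}

\begin{proof}
Take small insertions $O_l$, rational $\lambda_l>0$ and $a>0$. Define
\[
V(\sigma)=\sum_l\lambda_l\log\sigma(O_l)+a\,\sigma(X_B),\qquad
\varphi_\kappa(b)=\frac1\kappa\log\int e^{\kappa[V+\langle b,z\rangle]}d\nu ,
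\]
where $\kappa$ and all $\kappa\lambda_l$ are positive integers. The integrand is the limit, as $m\to\infty$, of
\[
\prod_l\sigma(O_l)^{\kappa\lambda_l}\;\sigma\Big(\prod_{i\in B}e^{(aX_i+b_iZ_i)/(m|B|)}\Big)^{\kappa m}.
\]
The integral is positive for real $b$. By (K3) and Hurwitz's theorem it has no zeros for $|\mathrm{Im}\,b_i|<a$, so $\varphi_\kappa$ is analytic there.

For real $b$ and $e$ with $\|e\|_\infty=1$, the function $\varphi_\kappa(b+\zeta e)-\varphi_\kappa(b)$ has real part at most $a$ in the disk $|\zeta|<a$. By Carath\'eodory's inequality, its second derivative at $0$ is at most $4/a$. The convex function $\varphi(b)=\lim_\kappa\varphi_\kappa(b)=\max_\K[V+\langle b,z\rangle]$ thus satisfies, for all real $b$ and $e$,
\[
\varphi(b+e)+\varphi(b-e)-2\varphi(b)\le\tfrac4a\|e\|_\infty^2 .
\]
If $\sigma_b$ is a maximizer at $b$, then $z(\sigma_b)$ is a subgradient, and so
\[
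\varphi(b+e)\le\varphi(b)+\langle e,z(\sigma_b)\rangle+\tfrac4a\|e\|_\infty^2 .
\]
In particular, $\varphi$ is differentiable with gradient $z(\sigma_b)$. Bound the left side from below by $V(\sigma)+\langle b+e,z(\sigma)\rangle$ and optimize over $e$. For every $\sigma\in\K$ this gives
\begin{equation}\label{conc}
V(\sigma_b)\ge V(\sigma)+\langle b,z(\sigma)-z(\sigma_b)\rangle+\tfrac a{16}\|z(\sigma)-z(\sigma_b)\|_1^2 .
\end{equation}

The function $\varphi(b)-\langle b,\bar z\rangle$ is bounded below by $\int V d\rho$. For $\eta>0$, let $b$ minimize $\varphi(b)-\langle b,\bar z\rangle+\eta\langle b,b\rangle$. Then $\eta\langle b,b\rangle$ stays bounded, so $\bar z-z(\sigma_b)=2\eta b$ tends to zero with $\eta$. The $\rho$-mean of the middle term in \eqref{conc} is $2\eta\langle b,b\rangle\ge0$. A limit point $\sigma_*$ of $\sigma_b$ as $\eta\to0$ therefore satisfies
\[
z(\sigma_*)=\bar z,\qquad V(\sigma_*)\ge\int\big[V+\tfrac a{16}\|z-\bar z\|_1^2\big]d\rho .
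\]
By compactness, such a $\sigma_*$ exists for all real $\lambda_l,a\ge0$. The minimax principle on $\{\sigma\in\K:z(\sigma)=\bar z\}$ now gives $\rho'$.
\end{proof}

\paragraph*{Rigidity.}
The next lemma is the central step.

\begin{lemma}\label{rigid}
Let $\sigma_\pm\in\K$ satisfy $z_i(\sigma_+)\neq z_i(\sigma_-)$ for all $i\in B$, and put $\bar\sigma=\frac12(\sigma_++\sigma_-)$. Let $\omega$ be an average of states in $\K$ with $\omega(O)^2\ge\sigma_+(O)\sigma_-(O)$ for all small $O$. Then at least one of the following holds.

(A) $\sigma_+(\Sv_i\cdot\Sv_k)=\sigma_-(\Sv_i\cdot\Sv_k)$ for all $i,k\in B$.

(B) $\omega=\bar\sigma$ on all polynomials in the $\Sv_i\cdot\Sv_k$ and $Z_i$ with $i,k\in B$.
\end{lemma}

\begin{proof}
Put $F=\omega-\bar\sigma$ and $G=\frac12(\sigma_+-\sigma_-)$. The hypothesis reads $F(O)[\omega(O)+\bar\sigma(O)]\ge-G(O)^2$. The bracket exceeds $1$, so \eqref{FG} holds.

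All points below have their sites in $B$, and all products $O$ are of sufficiently small size. By (K1), $G(Z_p)$ does not depend on time. Hence $|G(OZ_p)|$ is bounded away from zero, uniformly in $O$ and $p$. We can therefore define
\[
N_p(O;u,q)=(-uD+\I qQ+zZ)_p ,\qquad\text{with $z$ fixed by }G(ON_p)=0 .
\]
The number $z$ is real and linear in $(u,q)$, with bounded coefficients. If $G(O)=0$, these elements and $1$ span the kernel of the map $K\mapsto G(OK_p)$ on $\s$. By \eqref{gate} and Lemma~\ref{stat},
\begin{equation}\label{move}
O\in\Sigma,\quad |q|<u\ \text{ with $u$ small}\quad\Longrightarrow\quad O\big(1+N_p(O;u,q)\big)\in\Sigma .
\end{equation}

\emph{Step 1: identities for two points.} Let $O\in\Sigma$. Lemma~\ref{stat}, applied to $O$ and to $O(1+N_p)$, gives $F(ON_pK'_r)=0$ for all points $r$ and all $K'\in\s$. The bilinear form $F(OK_pK'_r)$ thus vanishes whenever $G(OK_p)=0$, and by symmetry whenever $G(OK'_r)=0$. So there is a number $\gamma_O(p,r)=\gamma_O(r,p)$ with
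\begin{equation}\label{rank}
F(OK_pK'_r)=\gamma_O(p,r)\,G(OK_p)\,G(OK'_r).
\end{equation}
This identity extends to the complex span of $\s$. We claim that
\begin{gather}
\gamma_O(p,r)\,G(ON_pN'_r)=0,\label{alt}\\
\gamma_O(p,r)=0\ \Longrightarrow\ \gamma_O(p,r')=\gamma_O(r,r')\ \text{ for all }r' ,\label{trans}
\end{gather}
where $N_p=N_p(O;u,q)$ and $N'_r=N_r(O;u',q')$ have arbitrary parameters.

For \eqref{alt}, by linearity we may assume that $O_1=O(1+N_p)\in\Sigma$. Compare \eqref{rank} for $O$ and $K=Z$ with \eqref{rank} for $O_1$ and $K=(1+N)^{-1}Z$. This gives $\gamma_O\,G(OK'_r)=\gamma_{O_1}G(O_1K'_r)$ for all $K'$. If $\gamma_O\neq0$, the choice $K'=Z$ shows that $\gamma_{O_1}\ne0$. The choice $K'=N'$ then gives $G(ON_pN'_r)=0$.

For \eqref{trans}, choose $K=-D+zZ$ with $G(OK_p)=1$. For small $s>0$, choose $K'=-D+z'(s)Z$ so that $O_s=O(1+sK_p)(1+sK'_r)$ satisfies $G(O_s)=0$. As $s\to0$, $z'(s)$ converges and $G(OK'_r)\to-1$. Both new factors are gates. Since $\gamma_O(p,r)=0$, we also have $F(O_s)=0$. Thus $O_s\in\Sigma$, and $F(O_sZ_{r'})=0$ by Lemma~\ref{stat}. The first order in $s$ is \eqref{trans}.

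\emph{Step 2: if (A) fails, some $\gamma$ vanishes.} By Lemma~\ref{gen}, there is then a least $m$ for which $G(Q_{p_1}\cdots Q_{p_m})\ne0$ at some points. We have $m\ge2$. Indeed, $G(\I Q_p)$ is real by Lemma~\ref{pos} and $G(Q_p)$ is real by stationarity, so $G(Q_p)=0$. Put $r=p_{m-1}$ and $p=p_m$.

Given $O\in\Sigma$ and small parameters $y=(u_l,q_l)_{l\le m-2}$, set
\[
O_0=O,\qquad O_l=O_{l-1}\big(1+N_{p_l}(O_{l-1};u_l,q_l)\big),\qquad O(y)=O_{m-2}.
\]
Consider the product
\[
G\big(O(y)\,N_r(O(y);0,1)\,N_p(O(y);0,1)\big)\cdot F\big(O(y)Z_rZ_p\big).
\]
Both factors are real analytic in $y$, on a ball about $0$ that does not depend on $O$ or on the times. By \eqref{move} and \eqref{alt}, the product vanishes for small $y$ with all $|q_l|<u_l$. So it vanishes identically.

For $O=1$ and all $u_l=0$, minimality of $m$ makes all the coefficients $z$ vanish. The first factor is then $\I^mq_1\cdots q_{m-2}\,G(Q_{p_1}\cdots Q_{p_m})$. By continuity, the first factor remains a nonzero function of $y$ when $|O|$ is small and the time of $p$ ranges over a short open interval $I$. The second factor must then vanish for all $y$. At $y=0$ we obtain $\gamma_O(p,r)=0$. (For $m=2$ there are no parameters, and \eqref{alt} applies directly.)

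Keep $r$ and $I$ fixed. Call a site $i\in B$ \emph{linked} if there is $\eta>0$ such that $\gamma_O((i,\tau),r)=0$ for all $\tau\in I$ and all $O\in\Sigma$ with $|O|<\eta$. We have found one linked site.

\emph{Step 3: a neighbor $j\in B$ of a linked site $i$ is linked.} Take $O\in\Sigma$ of sufficiently small size, and distinct $\tau_1,\tau_2\in I$ which are not times of gates in $O$. Apply \eqref{move} at $(j,\tau_1)$ and then at $(j,\tau_2)$, with parameters $s(u,q)$ and $s(u',q')$. This gives
\[
O'=O\,(1+sN)_{(j,\tau_1)}(1+sN')_{(j,\tau_2)}\in\Sigma .
\]
Since $i$ is linked, \eqref{trans} and \eqref{rank} imply
\[
F\big(O'\,n_{i\uparrow}(\tau)\,n_{i\uparrow}(\tau')\big)=0\qquad\text{for all }\tau,\tau'\in I .
\]
Differentiate in $\tau$ and $\tau'$, and take the jumps caused by the time ordering at $\tau=\tau_1$ and at $\tau'=\tau_2$. Divide by $s^2$ and let $s\to0$. With $\dot n=[H,n_{i\uparrow}]$, the result is
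\[
F\big(O\,[\dot n,N](\tau_1)\,[\dot n,N'](\tau_2)\big)=0 ,
\]
where $N$ and $N'$ act on site $j$ and are now both defined relative to $O$.

This identity is linear in $(u,q)$ and in $(u',q')$, so we may set both equal to $(0,1)$. For $N=\I Q_j+zZ_j$ we have
\[
[\dot n,N]=(z+\I)\,t\,(c^\dagger_{i\uparrow}c_{j\uparrow}+c^\dagger_{j\uparrow}c_{i\uparrow}),
\]
and $z+\I\ne0$. The square of the operator in the last parentheses is $n_{i\uparrow}+n_{j\uparrow}-2n_{i\uparrow}n_{j\uparrow}$. Let $\tau_2\to\tau_1$, and remove the single-site terms by Lemma~\ref{stat}. We find
\[
F\big(O\,n_{i\uparrow}(\tau_1)\,n_{j\uparrow}(\tau_1)\big)=0 .
\]
Since $n_\uparrow=\frac12(1+Z+Q)$, at every point we have $\mathrm{Re}\,G(On_\uparrow)=\frac12G(OZ)\neq0$. So \eqref{rank} gives $\gamma_O((i,\tau_1),(j,\tau_1))=0$. By continuity this holds for all $\tau_1\in I$, and by \eqref{trans} the site $j$ is linked. As $B$ is connected, all its sites are linked.

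\emph{Step 4: proof of (B).} Fix a small $u>0$. Take any finite number $n$ of gates $w_1,\dots,w_n$ at points of $B\times I$, with $\sum_l\|w_l-1\|\le u$. For $0\le l\le n$, put
\[
O_l=w_1\cdots w_l\,(g_l)_r ,\qquad g_l=1-uD+z_lZ ,
\]
with $z_l$ chosen so that $G(O_l)=0$. Then $|z_l|\le Cu$, so $g_l$ is a gate by \eqref{gate}.

By \eqref{move}, $O_0\in\Sigma$. If $O_l\in\Sigma$, then \eqref{rank} with $\gamma=0$, $K=w_{l+1}$ and $K'=g_l^{-1}g_{l+1}$ gives $F(O_{l+1})=0$. Hence $O_n\in\Sigma$. Lemma~\ref{stat} with $K=g_n^{-1}$ now gives $F(w_1\cdots w_n)=0$. Multilinearity and Lemma~\ref{gen} yield (B).
\end{proof}

We next remove the assumption that the two profiles differ at every site.

\begin{lemma}\label{dich}
Suppose $z_0$ is not constant on $\K$. Then, for every cube $B$, every pair $\sigma_\pm\in\K$ satisfies (A) or
\begin{equation}\label{close}
\|z(\sigma_+)-z(\sigma_-)\|_1^2\le32\big(v_B(\sigma_+)^{1/2}+v_B(\sigma_-)^{1/2}\big).
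\end{equation}
\end{lemma}

\begin{proof}
Let $R_B=(X_B^2+Y_B^2)^{1/2}$. Being a function of a finite Hermitian matrix, $R_B$ is a polynomial in $X_B^2+Y_B^2$, and hence in the $\Sv_i\cdot\Sv_k$ and $Z_i$. Operator monotonicity of the square root gives $R_B\ge X_B$. We first show that every pair satisfies (A) or
\begin{equation}\label{R}
\bar\sigma(R_B)\ge\bar\sigma(X_B)+\tfrac1{64}\|z(\sigma_+)-z(\sigma_-)\|_1^2 .
\end{equation}
The pairs that do so form a closed set $\mathcal D\subset\K\times\K$.

Suppose the profiles differ at every site of $B$. Apply Lemma~\ref{gain} to $\rho=\frac12(\delta_{\sigma_+}+\delta_{\sigma_-})$, and let $\omega$ be the barycenter of $\rho'$. By \eqref{dom} and Jensen's inequality, Lemma~\ref{rigid} applies. In case (B) we have $\bar\sigma(R_B)=\omega(R_B)\ge\omega(X_B)$, and \eqref{gainX} gives \eqref{R}. So the pair belongs to $\mathcal D$.

Now let $\sigma_\pm$ be arbitrary. By translation invariance, no $z_i$ is constant on $\K$. Generic convex combinations of point masses therefore give probability measures $\chi_\pm$ on $\K$ whose mean profiles differ at every site of $B$. The same is true of $(1-\eta)\delta_{\sigma_\pm}+\eta\chi_\pm$ for all small $\eta>0$. Apply Lemma~\ref{gain} to each of these two measures. The product of the resulting measures is supported in $\mathcal D$. Taking limit points as $\eta\to0$, we obtain measures $\rho_\pm$ with $\mathrm{supp}\,\rho_+\times\mathrm{supp}\,\rho_-\subset\mathcal D$ and
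\[
\int\log\sigma(O)\,d\rho_\pm\ge\log\sigma_\pm(O),\qquad\int\sigma(X_B)\,d\rho_\pm\ge\sigma_\pm(X_B).
\]

By Jensen's inequality, the barycenter of $\rho_\pm$ is at least $\sigma_\pm$ on small insertions. By Lemma~\ref{stat} with $G=0$, the two are equal there. Equality in Jensen's inequality then forces $\sigma(O)=\sigma_\pm(O)$ for all $\sigma\in\mathrm{supp}\,\rho_\pm$ and all small $O$. By Lemma~\ref{gen}, these $\sigma$ agree with $\sigma_\pm$ on $\Sv_i\cdot\Sv_k$, $Z_i$ and $R_B$. Each support also contains a state with $\sigma(X_B)\ge\sigma_\pm(X_B)$. Hence $(\sigma_+,\sigma_-)\in\mathcal D$.

Finally, (A) and \eqref{close} are unchanged when $\sigma_+$ and $\sigma_-$ are rotated separately about $z$. So we may assume $\sigma_\pm(Y_B)=0$ and $\sigma_\pm(X_B)\ge0$. Then
\[
\sigma_\pm(R_B)\le\sigma_\pm(R_B^2)^{1/2}\le\sigma_\pm(X_B)+v_B(\sigma_\pm)^{1/2},
\]
and \eqref{R} implies \eqref{close}.
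\end{proof}

\paragraph*{The role of the imbalance.}
So far we have not used $h\ne0$. From here on, $C$ denotes constants that depend only on $d,t,U,h$.

\begin{lemma}\label{field}
Let $h>0$ and $\sigma\in\K$, and put $\mu=|\sigma(\mathbf M_B)|$. Then
\[
|\sigma(\mathbf M_B)-\mu\,\mathbf e_z|\le C\ell^{-1/2},\qquad\|z(\sigma)\|_1\le C(\mu+\ell^{-1})^{1/4}.
\]
\end{lemma}

\begin{proof}
Rotate the spin at each $i\in B$ about the $y$-axis by the angle $\vartheta z_i(\sigma)$. By stationarity, the energy changes by at most $C\vartheta^2|B|$. The mean of $\mathbf M_B$ becomes $\mathbf m=\sigma(\mathbf M_B)+\vartheta\mathbf g$, up to an error $C\vartheta^2$, where $g^x=\langle z,z\rangle$.

Next, rotate all spins in $B$ rigidly so that $\mathbf m$ points along $\mathbf e_z$. This lowers the Zeeman energy by $\frac h2|B|(|\mathbf m|-m^z)$ and costs at most $C|B|/\ell$ at the boundary. Passivity gives
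\[
|\mathbf m|-m^z\le C(\vartheta^2+\ell^{-1}).
\]
Setting $\vartheta=0$ proves the first bound. Choosing the sign of $\vartheta$ so that $\vartheta g^z\le0$, we get
\[
|\vartheta|\langle z,z\rangle\le2\mu+C(\vartheta^2+\ell^{-1}).
\]
The second bound follows on taking $\vartheta^2=\mu+\ell^{-1}$, since $\|z\|_1^2\le\langle z,z\rangle$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Suppose $z_0$ is not constant on $\K$. For $\sigma_\pm\in\K$, write $z^\pm=z(\sigma_\pm)$, $\mu_\pm=|\sigma_\pm(\mathbf M_B)|$ and
\[
\delta=v_B(\sigma_+)^{1/2}+v_B(\sigma_-)^{1/2}+\ell^{-1/2}\le C .
\]
We claim that every pair satisfies
\begin{equation}\label{final}
\|z^+-z^-\|_1\le C\delta^{1/16}.
\end{equation}
This is clear if \eqref{close} holds, so by Lemma~\ref{dich} we may assume (A). The Cauchy-Schwarz inequality and Lemma~\ref{field} give
\[
|\sigma_\pm(2\Sv_i\cdot\mathbf M_B)-\mu_\pm z_i^\pm|\le C\delta,\qquad|\sigma_\pm(\mathbf M_B^2)-\mu_\pm^2|\le C\delta .
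\]
By (A), it follows that $|\mu_+z_i^+-\mu_-z_i^-|\le C\delta$ for all $i\in B$, and that $|\mu_+-\mu_-|\le C\delta^{1/2}$. Hence
\[
\max(\mu_+,\mu_-)\,\|z^+-z^-\|_1\le C\delta^{1/2}.
\]
If the maximum is at least $\delta^{1/4}$, this proves \eqref{final}. Otherwise Lemma~\ref{field} gives $\|z^\pm\|_1\le C\delta^{1/16}$, and \eqref{final} holds again.

Integrate \eqref{final} against $\nu\otimes\nu$. By translation invariance, the left side becomes $\iint|z_0(\sigma_+)-z_0(\sigma_-)|\,d\nu\,d\nu$. This is positive and independent of $\ell$. By (K2), the right side tends to zero as $\ell\to\infty$. This contradiction shows that $z_0$ is constant on $\K$.
\end{proof}

\section{Experimental consequences}

State-selective images and Bragg scattering probe the longitudinal structure factor. On the torus, its connected part is
\[
S^{zz}_{L,\beta}(q)=\sum_xe^{-\I q\cdot x}C_{L,\beta}(x),\qquad C_{L,\beta}(x)=\langle S^z_0S^z_x\rangle-\langle S^z_0\rangle^2 ,
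\]
with $q$ in the dual torus. Since $S^{zz}\ge0$, for any cube $B$ with $\ell\le L$ we have
\[
L^{-d}S^{zz}_{L,\beta}(q)\le|B|^{-2}\sum_{i,k\in B}e^{-\I q\cdot(i-k)}C_{L,\beta}(i-k)\le|B|^{-2}\sum_{i,k\in B}|C_{L,\beta}(i-k)| .
\]
Pass to a limit state along a subsequence, and then let $\ell\to\infty$. For $h\neq0$ and any $\beta_0>0$, the Theorem gives
\begin{equation}\label{bragg}
\lim_{L\to\infty}\ \sup_{\beta\ge\beta_0}\ \max_q\ L^{-d}S^{zz}_{L,\beta}(q)=0 .
\end{equation}
No amount of cooling or tuning of $U$ thus produces a longitudinal Bragg peak, commensurate or incommensurate, in a large homogeneous sample at half filling. Likewise, $|B|^{-1}\sum_{i\in B}\epsilon_iS^z_i$ tends to zero in mean square. In almost every pure phase of a limit state, the N\'eel vector therefore vanishes or lies exactly in the $xy$-plane. To see such order with a detector of $S^z$, one has to rotate the spins first. Transverse correlations of this kind were measured at short distances in Ref.~\cite{brown}.

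The condition $h\ne0$ is needed wherever the balanced model orders. For $h=0$, $d\ge3$ and large $U/t$, Theorem~1.1 of the preprint \cite{mishra} states that the ground state has N\'eel long-range order. By isotropy, a third of its weight is longitudinal. According to \eqref{bragg}, an arbitrarily weak field removes this part completely. The volume must be taken large first, however. Our proof gives no rate of decay, and a finite cloud with a very small imbalance can still look isotropic.

The result also applies to attractive mixtures. The transformation $c_{i\downarrow}\to\epsilon_ic^\dagger_{i\downarrow}$ maps \eqref{H} to the spin-balanced Hubbard model with interaction $-U$ and chemical potential $h/2$, measured from half filling. It maps $Z_i$ to $n_i-1$, and transverse N\'eel order to pair condensation. Away from the particle-hole symmetric point, the connected density correlations of this model therefore tend to zero in every limit state. The model has no charge-density-wave long-range order, either alone or together with superfluidity.

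\section{Summary and Conclusions}

We have proved that the half-filled repulsive Hubbard model on $\mathbb Z^d$ has no longitudinal magnetic long-range order once the chemical potentials of the two species differ. The result holds for all $U>0$, all temperatures, all dimensions and all wave vectors. For the homogeneous system, it turns the saddle-point prediction of Ref.~\cite{gvd} into a theorem about the full many-body problem. The new ingredients are Lemmas~\ref{gain} and \ref{rigid}. They make the Lee-Yang property useful at zero staggered field, where the continuous symmetry may be broken and the free energy need not be analytic.

The theorem does not assert that transverse order exists. It concerns limits of periodic grand-canonical Gibbs states, and does not classify the states obtained with other boundary conditions. It also does not cover the harmonic trap of Ref.~\cite{gvd} or the doped repulsive model, because the proof of Lemma~\ref{LY} fails in a real spin-independent potential.

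\end{document}
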